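\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\pos}[1]{\overset{(#1)}{\succeq}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{The Complete Geography of Genus $2$ Lefschetz Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs $(\chi_h,c_1^2)$ that occur for genus $2$ Lefschetz fibrations over the sphere.
Nakamura proved that $2\chi_h-6\le c_1^2\le 6\chi_h-3$, and gave simply connected, minimal examples up to the line $c_1^2=5.5\chi_h-3$.
We show that every lattice point with $\max\{0,2\chi_h-6\}\le c_1^2\le 6\chi_h-4$ is realized by a simply connected, minimal fibration, which is the largest possible range.
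We also show that exactly three points of the line $c_1^2=6\chi_h-3$ are realized, namely those of Xiao's fibrations of types $(4,3)$, $(6,7)$ and $(12,19)$.
This answers a question of Akhmedov and Monden.
The new examples are given by positive factorizations, which we derive by hand from the braid, chain and lantern relations.
\end{abstract}

\section{Introduction}
By the work of Donaldson and Gompf, a closed $4$-manifold is symplectic exactly when it carries a Lefschetz pencil \cite{Don,GS}.
Questions about the characteristic numbers of symplectic $4$-manifolds thereby become questions about products of Dehn twists.
Genus $2$ is the first case in which the resulting fibrations are not classified.
Here the numbers $\chi_h$ and $c_1^2$ carry the same information as the \emph{type} $(n,s)$, which counts the nonseparating and the separating vanishing cycles.

Baykur and Korkmaz realized all but one of the possible types of simply connected, minimal genus $2$ fibrations with $b^+\le 3$ \cite{BK}.
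Nakamura supplied the last one and went on to study the whole plane \cite{Nak}.
He proved that $2\chi_h-6\le c_1^2\le 6\chi_h-3$, with $c_1^2\le 6\chi_h-4$ in the simply connected case.
He also realized all points with $\max\{0,2\chi_h-6\}\le c_1^2\le 5.5\chi_h-3$ by simply connected, minimal fibrations.
Without these two conditions he reached the line $c_1^2=5.8\chi_h-3$, and he asked whether slopes arbitrarily close to $6$ occur.
Three points of the line $c_1^2=6\chi_h-3$ are realized by Xiao's holomorphic fibrations of types $(4,3)$, $(6,7)$ and $(12,19)$ \cite{Xiao}.
Szab\'o recently computed their monodromies \cite{Sz}; for type $(4,3)$ see also \cite{Hu,Akh}.
Fiber sums of Xiao's fibrations again have asymptotic slope at most $5.8$, and we know of no earlier family that does better.
Akhmedov and Monden asked whether every pair $(n,s)$ with $n+2s\equiv 0\pmod{10}$ and $0\le s\le 2n-5$ is realized \cite{AM}, and Knavel singled out the extremal case $s=2n-5$ \cite{Kn}.
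We settle the geography problem completely.

\begin{thm}\label{thm:main}
Let $x$ and $y$ be integers.
\begin{enumerate}
\item[(a)] There is a genus $2$ Lefschetz fibration with $\chi_h=x$ and $c_1^2=y$ if and only if
\[\max\{-4,\,2x-6\}\le y\le 6x-4\qquad\text{or}\qquad (x,y)\in\{(0,-3),\,(1,3),\,(4,21)\}.\]
\item[(b)] There is a simply connected, minimal genus $2$ Lefschetz fibration with $\chi_h=x$ and $c_1^2=y$ if and only if
\[\max\{0,\,2x-6\}\le y\le 6x-4.\]
\end{enumerate}
\end{thm}

In terms of types, part (a) says that a pair $(n,s)$ of nonnegative integers is realized if and only if it is one of $(4,3)$, $(6,7)$, $(12,19)$, or else
\[n+2s\equiv 0\pmod{10},\qquad n+7s\ge 20,\qquad s\le 2n-10 .\]
The lower bounds in the theorem were known \cite{BK,Nak}.
What is new is the exclusion of all other points of the line $y=6x-3$, and the realization of the whole region up to the line $y=6x-4$.

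Most of the work goes into the line $y=6x-4$, which is treated in Section~\ref{sec:top}.
Fiber sums cannot produce more than six of its points (see Corollary~\ref{cor:ind}).
We use instead a relation that adds $12$ nonseparating and $24$ separating twists to a factorization and can be applied any number of times.
It is modelled on Xiao's family of degree $6$, whose base is a torus.
This relation gives infinitely many factorizations on the line that contain a subword $p^2q$, with $p$ and $q$ disjoint.
We then replace $p^2q$ by one of six longer words, which kills the fundamental group and adjusts $\chi_h$ modulo $6$.
The idea of exploiting such a subword is Nakamura's \cite[Remark 1]{Nak}.
In Section~\ref{sec:geo} we obtain the new restriction from a signature computation and fill in the rest of the region.

\section{Background and Prior Results}
\subsection{Lefschetz Fibrations and Positive Factorizations}
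All Lefschetz fibrations in this paper have base $S^2$, are relatively minimal, and have at least one singular fiber.
We call a fibration \emph{minimal} if its total space contains no embedded sphere of square $-1$.
We refer to \cite{GS} for Lefschetz fibrations and to \cite{FM} for the standard relations in mapping class groups.

Let $\Sigma$ be a closed oriented surface of genus $2$, with mapping class group $\Gamma_2$ and algebraic intersection form $\ip{\cdot}{\cdot}$.
One letter will stand for a curve, for the right-handed Dehn twist about it and, in additive formulas, for its homology class.
We write ${}^gw=gwg^{-1}$.
A \emph{positive word} of type $(n,s)$ is a product of twists about $n$ nonseparating and $s$ essential separating curves.
A \emph{positive factorization} is a nonempty positive word equal to $1$ in $\Gamma_2$.
Positive factorizations are exactly the monodromies of genus $2$ Lefschetz fibrations.

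For a positive factorization $W$ with total space $X$, let $\Pi(W)$ be the quotient of $\pi_1(\Sigma)$ by the normal closure of the curves of $W$.
This group surjects onto $\pi_1(X)$, and is isomorphic to it when the fibration has a section.
Rationally there is no difference on first homology.
Indeed $c_1(X)$ evaluates to $-2$ on the fiber, so a meridian of the fiber is rationally null-homologous in the complement of the fiber.
Hence $H_1(X;\Q)$ is the quotient of $H_1(\Sigma;\Q)$ by the span of the vanishing cycles.

The signature formula below is due to Matsumoto \cite{Mat}, the bound $n\ge1$ to Smith \cite{Sm}, and the other two inequalities to Baykur and Korkmaz \cite[Lemma 5 and its proof]{BK}.

\begin{prop}\label{prop:num}
Let $X$ be the total space of a genus $2$ Lefschetz fibration of type $(n,s)$.
Then $n+2s\equiv0\pmod{10}$ and
\[\sigma=-\tfrac15(3n+s),\qquad \chi_h=\tfrac1{10}(n+2s)-1,\qquad c_1^2=\tfrac15(n+7s)-8 .\]
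Moreover $n\ge 1$, $n+7s\ge 20$, and $b_1(X)\ge 4-\frac25(2n-s)$.
\end{prop}

Put $k=\frac15(2n-s)$. This is an integer, and
\begin{equation}\label{eq:lines}
c_1^2=2\chi_h-6+s=6\chi_h-2-k .
\end{equation}
In particular the point $(x,6x-4)$ corresponds to the type $(2x+6,4x+2)$.

\subsection{Surgery on Lefschetz Fibrations}
The product of two positive factorizations describes a fiber sum.
We use two criteria for minimality.

\begin{prop}[Usher \cite{Us}; see also \cite{Bay}]\label{prop:usher}
A fiber sum of two genus $2$ Lefschetz fibrations is minimal.
\end{prop}

\begin{prop}[Sato {\cite[Theorem 5.1]{Sato}}, in the form given in \cite{AM}]\label{prop:sato}
If a genus $2$ Lefschetz fibration of type $(n,s)$ is not minimal, then $n+2s\le 20$ or $(n,s)$ is one of $(28,1)$, $(30,0)$, $(40,0)$.
\end{prop}

By the $2$-chain relation, a separating twist equals $(pq)^6$ for two curves $p,q$ that meet once.
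Making this replacement is a \emph{chain substitution}.
It changes the type by $(12,-1)$ and $(\chi_h,c_1^2)$ by $(1,1)$.
The separating curve lies in the normal closure of $p$ and $q$, so the condition $\Pi(W)=1$ is preserved.

Two disjoint, nonisotopic, nonseparating curves $a,b$ cut $\Sigma$ into a four-holed sphere.
We call $(a,b)$ a \emph{nonseparating pair}.
Any two oriented nonseparating pairs differ by a mapping class.
If $e$ is a curve in the four-holed sphere with class $a-b$, the lantern relation reads
\begin{equation}\label{eq:lantern}
a^2b^2=e\,c\,\theta .
\end{equation}
Here $c$ and $\theta$ are disjoint from $a$ and $b$, the curve $c$ has class $a+b$, and $\theta$ is separating and meets $e$ in two points.
Substitutions of this kind were related to rational blowdowns in \cite{EG,EMV}.
We will iterate \eqref{eq:lantern} along the Euclidean algorithm.

\begin{lem}\label{lem:M}
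For coprime integers $i,j\ge 0$, the mapping class
\[M_{i,j}=a^{i(i+j)}\,b^{j(i+j)}\,e^{-ij}\]
equals a positive word of type $\bigl(1,\frac12(i^2+ij+j^2-1)\bigr)$ whose nonseparating curve has class $\pm(ia+jb)$.
If $i,j\ge1$, the word can be taken to end in $\theta$.
\end{lem}
\begin{proof}
We use induction on $i+j$, for all triples $(a,b,e)$ at once.
The case $ij=0$ is trivial, and by symmetry we may assume $1\le i\le j$.
By \eqref{eq:lantern},
\[M_{i,j}=a^{-i(j-i)}b^{j(j-i)}(c\theta)^{ij}=\bigl(c^{ij}\,b^{j(j-i)}\,a^{-i(j-i)}\bigr)\cdot{}^{c^{1-ij}}\theta\cdots{}^{c^{-1}}\theta\cdot\theta .\]
The bracket is $M_{i,j-i}$ for the triple $(c,b,a)$.
By induction it is a positive word of type $\bigl(1,\frac12(i^2-ij+j^2-1)\bigr)$, with nonseparating class $\pm(ic+(j-i)b)=\pm(ia+jb)$.
It is followed by $ij$ separating twists.
\end{proof}

From now on $M_{i,j}$ also denotes this word.
We abbreviate $[i,j]=a^ib^j$.
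The cases we need are the following, together with those obtained by exchanging $a$ and $b$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
(i,j)&(1,1)&(1,2)&(1,3)&(1,4)&(1,5)&(2,3)\\ \hline
M_{i,j}&[2,2]e^{-1}&[3,6]e^{-2}&[4,12]e^{-3}&[5,20]e^{-4}&[6,30]e^{-5}&[10,15]e^{-6}\\
\text{type}&(1,1)&(1,3)&(1,6)&(1,10)&(1,15)&(1,9)
\end{array}
\]

\subsection{Small Lefschetz Fibrations}
Our induction starts from the examples of Baykur and Korkmaz.
They are simply connected fiber sums that admit sections, so their result can be stated as follows.

\begin{thm}[Baykur--Korkmaz {\cite[Theorem 1]{BK}}]\label{thm:BK}
For $x=1,2$ and $0\le y\le 5x-3$, there is a product $W$ of two positive factorizations with $\Pi(W)=1$, $\chi_h=x$ and $c_1^2=y$.
\end{thm}

\section{Positive Factorizations of Type $(2x+6,4x+2)$}\label{sec:top}
\subsection{Relations in a Two-Holed Torus}
Fix a $5$-chain $e,h,a,z,b$ on $\Sigma$: consecutive curves meet once and all other pairs are disjoint.
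Orient the curves so that $\ip za=\ip zb=1$ and $e=a-b$ in homology.
Let $c$ and $\theta$ be as in \eqref{eq:lantern}.
Let $G$ be the subgroup of $\Gamma_2$ generated by $a,z,b,e$; the twist $e$ is central in $G$.

The twists $a,z,b$ satisfy the relations of the braid group on four strands, and $\Delta=(zab)^2$ is the image of its Garside element.
Thus $\Delta$ commutes with $z$, and conjugation by $\Delta$ exchanges $a$ and $b$.
Both boundary curves of a neighborhood of $a\cup z\cup b$ are isotopic to $e$, so the $3$-chain relation gives
\[\Delta^2=e^2 .\]

Set $z_{i,j}={}^{[i,j]}z$.
Its homology class is $z+\epsilon(ia+jb)$ for a fixed sign $\epsilon$, so
\begin{equation}\label{eq:int}
\ip{z_{i,j}}{z_{i',j'}}=\epsilon\,(i'+j'-i-j).
\end{equation}
Conjugating the braid relations and the equation $\Delta=z\,z_{1,1}[2,2]$ by $[i,j]$ gives
\begin{gather}
z_{i,j}\,z_{i+1,j}=a\,z_{i,j}=z_{i+1,j}\,a,\qquad z_{i,j}\,z_{i,j+1}=b\,z_{i,j},\label{eq:B1}\\
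z_{i,j}\,z_{i+1,j+1}=\Delta\,[\,j-i-2,\ i-j-2\,],\label{eq:B2}\\
z_{i+1,j}={}^ga,\qquad z_{i,j+1}={}^gb,\qquad\text{where } g=[i,j]z^{-1}\in G .\label{eq:B3}
\end{gather}
In particular the curves $z_{i+1,j}$ and $z_{i,j+1}$ are disjoint.
Finally, $\Delta z=zb(aza)bz=(zbz)a(zbz)=(bzb)a(bzb)$.
This identity and its conjugate by $\Delta$ read
\begin{equation}\label{eq:B4}
\Delta z=b\,z[1,2]z\,b=a\,z[2,1]z\,a .
\end{equation}

\begin{lem}\label{lem:R}
Let $L={}^{z_{0,2}^{-2}}a$. The following relations hold in $G$:
\begin{align}
(z[1,2])^3&=e^2,\label{eq:R3}\\
z\,(z_{1,1}z_{0,2})\,z_{1,3}\,[2,6]&=e^2,\label{eq:R4}\\
z\,(z_{1,1}^2z_{0,2}^3)\,L\,[1,4]&=e^2,\label{eq:R5}\\
z\,(z_{1,1}z_{0,2}^2)\,(z_{0,3}z_{1,2})\,[1,5]&=e^2.\label{eq:R6}
\end{align}
\end{lem}
\begin{proof}
By \eqref{eq:B4},
\[(z[1,2]z)\,[1,2]z[1,2]=b^{-1}\Delta\,z[1,1]z[1,1]\,b=b^{-1}\Delta^2b=e^2,\]
which is \eqref{eq:R3}.
The other three left-hand sides begin with $z\,z_{1,1}=\Delta[-2,-2]$.
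Since $[2,2]$ commutes with $\Delta$, it suffices to show in each case that the remaining factors multiply to $\Delta[2,2]$.

For \eqref{eq:R4}, equation \eqref{eq:B2} gives $z_{0,2}z_{1,3}[2,6]=\Delta[0,-4][2,6]=\Delta[2,2]$.

For \eqref{eq:R5}, two applications of the braid relation give $z_{0,2}^3L=z_{0,2}\,a\,z_{0,2}^2=a^2z_{0,2}\,a=z_{2,2}\,a^3$.
The remaining factors therefore multiply to $z_{1,1}z_{2,2}[4,4]=\Delta[2,2]$.

For \eqref{eq:R6}, equation \eqref{eq:B1} gives $z_{0,2}^2z_{0,3}z_{1,2}=z_{0,2}\,ba\,z_{0,2}=z_{0,2}z_{1,3}[1,1]$.
The remaining factors therefore multiply to $z_{0,2}z_{1,3}[2,6]=\Delta[2,2]$.
\end{proof}

The first three relations yield factorizations of the types found by Xiao.
Factorizations of these types appear in \cite{BK,Sz}, but we need the particular form below.

\begin{prop}\label{prop:W}
For $d=3,4,5$ there is a positive factorization $W_d$, of type $(4,3)$, $(6,7)$, $(12,19)$ respectively, which begins with $z\,z_{1,d-1}\,z_{2,2d-2}$ and contains $\theta$.
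\end{prop}
\begin{proof}
Let $\rho=z[1,d-1]$. Then
\[\rho^de^{1-d}=z\,z_{1,d-1}\cdots z_{d-1,(d-1)^2}\,M_{1,d-1}\]
is a positive word ending in $\theta$, of type $(4,3)$, $(5,6)$, $(6,10)$ for $d=3,4,5$.
For $d=3$ it equals $1$ by \eqref{eq:R3}.

For $d=4$, equations \eqref{eq:R4} and \eqref{eq:B3} show that $K=e^2\rho^{-2}$ is conjugate in $G$ to $[1,1]$.
Thus $1=(\rho^4e^{-3})(K^2e^{-1})$, and the second bracket is a conjugate of $M_{1,1}$.

For $d=5$, equations \eqref{eq:R5} and \eqref{eq:B3} show that $e^2\rho^{-1}=CL'$, where $C$ is conjugate in $G$ to $[2,3]$ and $L'\in G$ is a nonseparating twist.
Now $(CL')^5$ is $C^5$ times five conjugates of $L'$.
Thus $1=(\rho^5e^{-4})(C^5e^{-6})P$, where the second bracket is a conjugate of $M_{2,3}$ and $P$ is a positive word of type $(5,0)$.
\end{proof}

The next lemma will control the fundamental groups.

\begin{lem}\label{lem:ab}
If a positive factorization $W$ contains $\theta$, $z_{i,j}$ and $z_{i+1,j'}$ for some $i,j,j'$, then $\Pi(W)$ is abelian.
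\end{lem}
\begin{proof}
The curves $a,b,e$ cut $\Sigma$ into two pairs of pants.
In each of them, $z$ is an arc from $a$ to $b$, and $\theta$ is an arc with both ends on $e$ that separates $a$ from $b$.
So after an isotopy $z$ meets $\theta$ in exactly two points.
Collapsing $\theta$ gives a wedge of two tori $T_a\vee T_b$, containing $a$ and $b$ respectively.
In its fundamental group $z$ becomes $\xi\eta$, where $\xi,a$ is a basis of $\pi_1(T_a)$ and $\eta\in\pi_1(T_b)$.
The curve $z_{i,j}$ becomes $(\xi a^{\epsilon i})(\eta b^{\epsilon j})$.
Hence in $\Pi(W)$ the generators $\xi a^{\epsilon i}$ and $\xi a^{\epsilon(i+1)}$ of $\pi_1(T_a)$ lie in the image of $\pi_1(T_b)$.
So $\Pi(W)$ is a quotient of $\pi_1(T_b)\cong\Z^2$.
\end{proof}

\subsection{Seeds}
\begin{mydef}
A \emph{seed of size $x$} is a positive factorization $p^2qR$ of type $(2x+6,4x+2)$ such that $(p,q)$ is a nonseparating pair and some integral combination $u$ of the curves of $R$ has $\ip qu=1$.
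The seed is \emph{straight} if $u$ can be chosen with $\ip pu=0$ as well.
\end{mydef}

The small seeds come from the construction that Nakamura used for his ``fake $(6,7)$'' \cite{Nak}.

\begin{prop}\label{prop:small}
There are seeds of sizes $1$ and $3$.
\end{prop}
\begin{proof}
Let $d=3$ or $4$, and write $W_d=z\gamma Y$ with $\gamma=z_{1,d-1}$.
The curve $h$ meets $a$ once and is disjoint from $z$ and $b$, so it meets $\gamma$ once.
The braid relation gives $\gamma\cdot{}^h\gamma=h\gamma$.
Insert $W_d$ after the first letter of ${}^hW_d$:
\[1=z\,(z\gamma Y)\,{}^h\gamma\;{}^hY=z^2\,\gamma\;{}^h\gamma\;Y'\;{}^hY=z^2h\cdot\gamma\,Y'\;{}^hY ,\]
where $Y'$ is a conjugate of $Y$.
This is a seed with $(p,q)=(z,h)$ and $u=\pm\gamma$.
Its type is $(8,6)$ for $d=3$ and $(12,14)$ for $d=4$.
\end{proof}

The large seeds come from \eqref{eq:R6}.
For $v,w\in\Gamma_2$ we write
\[v\pos{n,s}w\]
if $v=wP$ for some positive word $P$ of type $(n,s)$.
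These relations compose, and their types add.
A conjugate of a positive word is a positive word of the same type, so they are preserved by multiplication on either side.
In particular, if $v,w\in G$ and $e^r\succeq vw$, then $e^r\succeq wv$ with the same type.

Define elements of $G$ by
\[A=z_{1,1}z_{0,2}^2,\quad H=z_{0,3}z_{1,2},\quad B=[1,5],\quad \ell={}^Bz=z_{1,5},\quad A'={}^BA,\quad \ell'={}^B\ell,\]
\[\Phi=A\,\ell\,B^4,\qquad \Omega=e^2A^2A' .\]
By \eqref{eq:B3} and Lemma~\ref{lem:M},
\begin{equation}\label{eq:powers}
H^2\pos{1,1}e,\qquad A^3\pos{1,3}e^2,\qquad A'^3\pos{1,3}e^2,\qquad B^6\pos{1,15}e^5 .
\end{equation}
A cyclic permutation of \eqref{eq:R6} is $AH\ell B=e^2$, that is, ${}^AH\cdot A\ell B=e^2$.
Therefore $e^4=(A\ell B)^2\,({}^AH)^2$, and so
\begin{equation}\label{eq:base}
e^3\pos{1,1}(A\ell B)^2=A\,\ell\,A'\,\ell'\,B^2 .
\end{equation}
We may delete $\ell$ or $\ell'$ from the right-hand side, adding $(1,0)$ to the type each time.
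We may also permute the right-hand side cyclically.

\begin{lem}\label{lem:cyl}
There are conjugates $\Phi_1,\Phi_2$ of $\Phi$ by elements of $G$ such that
\[\Phi\pos{5,16}\Omega,\qquad \Omega\pos{7,8}\Phi_1,\qquad e^8\pos{5,2}\Phi_2\,\Omega .\]
In particular $\Phi\pos{12,24}\Phi_1$.
\end{lem}
\begin{proof}
The first relation follows from \eqref{eq:powers} and \eqref{eq:base}:
\[e^3\Phi\pos{1,0}A\,e^3B^4\pos{3,1}A\,(AA'B^2)\,B^4\pos{1,15}e^5A^2A'=e^3\Omega .\]
For the second, apply \eqref{eq:base} twice to get
\[e^6\pos{3,1}AA'\,e^3\,B^2\pos{2,1}AA'\,(A'B^2A\ell)\,B^2=AA'^2\cdot{}^{B^2}\Phi .\]
With $\Phi_1={}^{A'^{-1}B^2}\Phi$ this gives
\[e^4\Omega=A^2e^6A'\pos{5,2}A^3A'^2\cdot{}^{B^2}\Phi\cdot A'=A^3A'^3\,\Phi_1\pos{2,6}e^4\Phi_1 .\]
For the third, apply \eqref{eq:base} twice again:
\[e^6\pos{5,2}(AA'\ell'B^2)(B^2AA')=A\cdot{}^B\Phi\cdot AA'={}^{AB}\Phi\cdot A^2A' .\]
Now multiply by $e^2$ and put $\Phi_2={}^{AB}\Phi$.
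\end{proof}

The relation $\Phi\succeq\Phi_1$ can be repeated indefinitely.
To end the process we insert a copy of $W_3$ into $\Phi$.

\begin{lem}\label{lem:cap}
We have $\Phi=e^5\,N\,Y\,\ell\,M_{1,4}$, where $N$ and $Y$ are positive words of types $(1,1)$ and $(2,3)$ whose products lie in $G$.
The nonseparating curve $\nu$ of $N$ satisfies $\ip e\nu=0$ and $\ip\ell\nu=\pm8$.
In particular $\Phi\pos{5,14}e^5$.
\end{lem}
\begin{proof}
By \eqref{eq:B3}, the curves $z,b,z_{1,-1}$ form a $3$-chain.
Its Garside element $(b\,z\,z_{1,-1})^2$ fixes $b$ and exchanges $z$ and $z_{1,-1}$.
Hence $\phi=[0,2]\,(b\,z\,z_{1,-1})^2$ commutes with $b$, sends $z$ to $z_{1,1}$, and sends $z_{1,-1}$ to $z_{0,2}$.
It therefore sends $z_{1,2}={}^{b^3}z_{1,-1}$ to ${}^{b^3}z_{0,2}=z_{0,5}$.
So ${}^\phi W_3$ begins with $z_{1,1}z_{0,5}$.
Moving $z_{0,5}$ to the end, we get
\[z_{1,1}\,Y\,z_{0,5}=1\]
for a positive word $Y$ of type $(2,3)$.
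Insert this into $\Phi$, and use the identity $z_{0,5}\,\ell=\ell\,a$ from \eqref{eq:B1}:
\[\Phi=A\,(z_{1,1}Yz_{0,5})\,\ell\,B^4=(z_{1,1}^2z_{0,2}^2)\,Y\,\ell\,[5,20] .\]
By \eqref{eq:B3} we have $z_{1,1}^2z_{0,2}^2=eN$, where $N={}^gM_{1,1}$ and $g=[0,1]z^{-1}$.
Also $[5,20]=e^4M_{1,4}$, and the formula for $\Phi$ follows.
Up to sign, the class of $\nu$ is $g(a+b)=g(2a-e)=\pm2z_{1,1}-e$.
The intersection numbers now follow from \eqref{eq:int}.
\end{proof}

\begin{prop}\label{prop:large}
For every $i\ge 0$ there is a straight seed of size $9+6i$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:cyl} gives $e^8\pos{12,10}\Phi_2\Phi_1$.
Apply a $G$-conjugate of $\Phi\pos{12,24}\Phi_1$ to the last factor $i$ times, and then a $G$-conjugate of $\Phi\pos{5,14}e^5$.
The result is $e^8\succeq\Phi_2e^5$, with type $(17+12i,\,24+24i)$.
After conjugating by an element of $G$, we have $\Phi P=e^3$ for a positive word $P$ of this type.

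By Lemma~\ref{lem:cap}, $e^2NY\ell M_{1,4}P=1$.
Since $NY$ commutes with $e$, we may move $e^2$ next to $\ell$ and permute cyclically.
This gives a positive factorization
\[e^2\ell\cdot M_{1,4}\,P\,N\,Y=1\]
of type $(24+12i,\,38+24i)$.
Take $(p,q)=(e,\ell)$.
The nonseparating curves of $M_{1,4}$ and $N$ have classes $\pm(a+4b)$ and $\nu$.
Both pair to zero with $e$, and they pair with $\ell$ to $\pm5$ and $\pm8$.
As $5$ and $8$ are coprime, the seed is straight.
\end{proof}

\begin{remark}
The following picture is not needed for the proofs, but it explains where the formulas come from.
Relations \eqref{eq:R3}--\eqref{eq:R6} are modelled on the universal elliptic curves with a point of order $d=3,4,5,6$, viewed as families of twice-marked tori.
Xiao's family of degree $d$ lives over the modular curve $X(d)$ \cite{Xiao}.
For $d=6$ this curve is a torus, and the family has $12$ irreducible and $24$ reducible singular fibers.
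Unwrapping the torus gives arbitrarily long cylinders on which $s=2n$.
Lemma~\ref{lem:cyl} is an algebraic version of such a cylinder, and Lemma~\ref{lem:cap} closes its ends.
\end{remark}

\subsection{Substitutions for $p^2q$}
We now replace the subword $p^2q$ of a seed by a longer positive word.
Three of our six substitutions use the factorizations $W_d$.
The other three use the next lemma; compare Orevkov's work on quasipositive braids with three strands \cite{Or}.

\begin{lem}\label{lem:tree}
Let $(m;i,j)$ be one of $(3;15,14)$, $(4;22,17)$, $(6;19,40)$.
Then $Z_m\,[i,j]\,e^{-2m}=1$ for a positive word $Z_m$ of type $(2m+1,0)$ that begins with $z\,z_{1,2}$.
\end{lem}
\begin{proof}
By \eqref{eq:B4} we have $e^2z=\Delta\,b\,z[1,2]z\,b=a\,(\Delta z)\,[1,2]z\,b$.
Substituting the two expressions for $\Delta z$ from \eqref{eq:B4} gives
\[e^2z=[1,1]\,z\,[1,2]\,z\,[1,3]\,z\,[0,1]=[2,0]\,z\,[2,1]\,z\,[2,2]\,z\,[0,1].\]
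The total exponents of $(a,b)$ in these two words are $(3,7)$ and $(6,4)$.
Conjugating by $\Delta$ gives two more words for $e^2z$, with totals $(7,3)$ and $(4,6)$.

Start from \eqref{eq:R3}.
Multiply by $e^2$ and replace the last $z$, together with this $e^2$, by one of the four words.
After $m-1$ such steps we have a word for $e^{2m}$ that contains $2m+1$ letters $z$ and begins with $z[1,2]z$.
We choose the steps according to
\begin{gather*}
(15,14)=(3,6)+2(6,4),\qquad (22,17)=(3,6)+2(6,4)+(7,3),\\
(19,40)=(3,6)+4(3,7)+(4,6).
\end{gather*}
Finally we move all powers of $a$ and $b$ to the right.
\end{proof}

\begin{prop}\label{prop:sub}
Let $p^2qR$ be a seed of size $x$, and let $1\le m\le 6$.
If $m=3$, assume that the seed is straight.
Then there is a positive factorization $W$ of type $(2(x+m)+6,\,4(x+m)+2)$ with $\Pi(W)=1$.
\end{prop}
\begin{proof}
Let $u$ be as in the definition of a seed and put $r=\ip pu$, with $r=0$ if $m=3$.
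After conjugating the seed we may take $(p,q)$ to be any oriented nonseparating pair, and this does not change $r$.
We will find a positive word $P$ of type $(2m+3,4m)$, equal to $p^2q$ in $\Gamma_2$, with the following properties.
\begin{enumerate}
\item[(i)] $P$ contains three curves as in Lemma~\ref{lem:ab}.
\item[(ii)] Some curve of $P$ is congruent to $p$ in $H_1(\Sigma;\Z)$ modulo $2p$ and $q$.
\item[(iii)] Some curve $\gamma$ of $P$ satisfies $\ip p\gamma-r\ip q\gamma=\pm1$.
\end{enumerate}

Granting this, $W=PR$ has the required type.
By (i), $\Pi(W)=H_1(\Sigma;\Z)/S$, where $S$ is the span of the curves of $W$.
The image of $P_*-1$ on homology lies in $S$.
Since $P=p^2q$, this image is spanned by $2p$ and $q$.
By (ii), $S$ therefore contains $p$ and $q$.
The map $w\mapsto(\ip pw,\ip qw)$ identifies $H_1(\Sigma;\Z)/(\Z p+\Z q)$ with $\Z^2$.
It sends $u$ to $(r,1)$, so by (iii) it sends $u$ and $\gamma$ to a basis.
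Hence $\Pi(W)=1$.

\emph{The cases $m=1,2,5$.}
Let $d=3,4,5$ respectively.
Write $W_d=zY$, and let $\gamma=z_{1,d-1}$, which is a curve of $Y$.
Take $q=z$, and let $p$ be the image of the curve $e$ under $h^t$, for an integer $t$.
Both $e$ and $h$ are disjoint from $z$ and $b$, so $(p,q)$ is a nonseparating pair.
Since $\ip e\gamma=0$ and $\ip h\gamma=\pm1$, the number $\ip p\gamma$ takes every integer value as $t$ varies.
We choose $t$ so that (iii) holds.
Now
\[p^2q=p^2q\,W_d=p^2q^2\,Y .\]
Let $P$ be the result of applying the lantern relation to $p^2q^2$.
Its type is $(5,4)$, $(7,8)$ or $(13,20)$, as required.
The lantern supplies a curve of class $p+q$, which gives (ii).
The curves $z_{1,d-1}$, $z_{2,2d-2}$ and $\theta$ of $Y$ give (i).

\emph{The cases $m=3,4,6$.}
By Lemma~\ref{lem:tree}, $p^2q=Z_m\cdot[i,j]e^{-2m}p^2q$.
We choose $(p,q)$ so that the second factor is a product of two words from Lemma~\ref{lem:M}.
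\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
m&(p,q)&[i,j]e^{-2m}p^2q&\text{type of }P&\text{class for (ii)}\\ \hline
3&(b,a)&[16,16]e^{-6}=M_{1,3}M_{3,1}&(9,12)&a+3b\\
4&(a,e)&[24,17]e^{-7}=M_{1,3}M_{4,1}&(11,16)&4a+b=5a-e\\
6&(a,e)&[21,40]e^{-11}=M_{1,5}M_{3,2}&(15,24)&3a+2b=5a-2e
\end{array}
\]
Let $P$ be $Z_m$ followed by these two words.
It contains $z$, $z_{1,2}$ and $\theta$, which gives (i).
For (iii) take $\gamma=z$.
Then $\ip p\gamma=\pm1$, while $r=0$ for $m=3$ and $\ip q\gamma=0$ for $m=4,6$.
\end{proof}

We apply Proposition~\ref{prop:sub} to the seeds of Propositions~\ref{prop:small} and~\ref{prop:large}.
The seed of size $1$, with $m=1,2,4,5,6$, gives $\chi_h=2,3,5,6,7$.
The seed of size $3$, with $m=1,5,6$, gives $\chi_h=4,8,9$.
The straight seeds of size $9+6i$, with $1\le m\le 6$, give every $\chi_h\ge10$.
All these fibrations have $n+2s\ge30$ and $s\ge10$, so they are minimal by Proposition~\ref{prop:sato}.
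The case $\chi_h=1$ is covered by Theorem~\ref{thm:BK} and Proposition~\ref{prop:usher}.
We have proved the following.

\begin{thm}\label{thm:top}
For every $x\ge1$ there is a positive factorization $W$ of type $(2x+6,4x+2)$ with $\Pi(W)=1$.
Its total space is simply connected and minimal, with $\chi_h=x$ and $c_1^2=6x-4$.
\end{thm}

\section{Geography Findings}\label{sec:geo}
\subsection{Restrictions on the Geography}
Recall that $k=\frac15(2n-s)$.
Proposition~\ref{prop:num} gives $b_1\ge4-2k$.
It also gives $n\ge1$, so that $b_1\le3$.
Hence $k\ge1$, and $k=1$ forces $b_1\ge2$.
We show that this last condition is very restrictive.
The bound $b_1\le2$ below is also proved in \cite{Kn}, and for holomorphic fibrations the relation between $n$ and $s$ goes back to Xiao \cite{Xiao}.

\begin{prop}\label{prop:b1}
Let $X$ be the total space of a genus $2$ Lefschetz fibration of type $(n,s)$ with $b_1(X)\ge2$.
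Then $b_1(X)=2$, and there is an integer $d\in\{2,3,4,5\}$ such that
\[12s=(5d-6)\,n\qquad\text{and}\qquad 12k=(6-d)\,n .\]
\end{prop}
\begin{proof}
Let $v_1,\dots,v_n$ be the classes of the nonseparating vanishing cycles, and let $U\subset H_1(\Sigma;\Q)$ be their span.
Then $\dim U=4-b_1(X)\le2$.
If $U$ were isotropic, the product of the twists would act on homology by $w\mapsto w\pm\sum\ip w{v_i}v_i$.
This product is the identity, so pairing with $w$ would give $\sum\ip w{v_i}^2=0$ for every $w$, which is false.
Thus $U$ is a symplectic plane, $b_1(X)=2$, and $H_1(\Sigma;\Q)=U\oplus U^\perp$.
The monodromy acts trivially on $U^\perp$.

On the lattice $V=U\cap H_1(\Sigma;\Z)$, the intersection form is $d$ times a unimodular form, for some integer $d\ge1$.
Use this unimodular form to identify $V$ with the first homology of an oriented torus.
Each $v_i$ is primitive in $V$, and the twist about the corresponding vanishing cycle acts on $V$ as the $d$th power of a right-handed twist of the torus.
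Separating twists act trivially.
The action on $V$ therefore defines a genus $1$ Lefschetz fibration on a manifold $E$, whose $nd$ singular fibers come in $n$ groups of $d$ with the same vanishing cycle.
Its signature is $\sigma(E)=-\frac23nd$ \cite{GS}.

Remove disks around the $n+s$ critical values of $X$ from the sphere, and call the resulting planar surface $D$.
We may arrange that each group of critical values of $E$ lies in the corresponding disk.
Let $X_0$ and $E_0$ be the two surface bundles over $D$.
By Meyer's theorem \cite{Mey}, the signature of a surface bundle over $D$ is, up to a universal sign, the signature of the natural form on $H^1(D,\partial D;\mathcal H)$.
Here $\mathcal H$ is the real symplectic local system given by the homology of the fibers.
The local system of $X_0$ is the orthogonal sum of a trivial system and the system of $E_0$, with the form of the latter scaled by $d>0$.
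The trivial summand contributes nothing because $D$ is planar.
So $\sigma(X_0)=\sigma(E_0)$.

A neighborhood of an irreducible fiber of $X$ has signature $0$, and a neighborhood of a reducible fiber has signature $-1$.
Each group of $d$ singular fibers of $E$ contributes $-(d-1)$.
Novikov additivity now gives $\sigma(X)+s=\sigma(E)+n(d-1)$, that is,
\[-\tfrac15(3n+s)+s=\tfrac13nd-n .\]
This rearranges to $12s=(5d-6)n$, and hence $12k=(6-d)n$.
Finally, $s\ge0$ gives $d\ge2$, and $k\ge1$ gives $d\le5$.
\end{proof}

When $k=1$ the proposition gives $n=12/(6-d)\in\{3,4,6,12\}$.
Since $n+2s\equiv0\pmod{10}$, the number $n$ is even.
Combining this with \eqref{eq:lines}, we obtain the following.

\begin{thm}\label{thm:restr}
Every genus $2$ Lefschetz fibration satisfies $c_1^2\le6\chi_h-4$, unless its type is $(4,3)$, $(6,7)$ or $(12,19)$.
In these three cases $b_1=2$, and $(\chi_h,c_1^2)$ is $(0,-3)$, $(1,3)$ or $(4,21)$ respectively.
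\end{thm}

\subsection{Below the Line $c_1^2=6\chi_h-4$}
It remains to fill in the region under the line.
The part with $y\le5.5x-3$ is due to Nakamura \cite{Nak}, but a single short induction covers everything.

\begin{thm}\label{thm:fill}
Suppose that $\max\{0,2x-6\}\le y\le6x-4$.
Then there is a positive factorization $W$ with $\Pi(W)=1$, $\chi_h=x$ and $c_1^2=y$ whose total space is minimal.
If $y\le6x-5$, then $W$ can be taken to be a product of two positive factorizations.
\end{thm}
\begin{proof}
The hypothesis forces $x\ge1$.
The case $y=6x-4$ is Theorem~\ref{thm:top}.
For $y\le6x-5$ it suffices, by Proposition~\ref{prop:usher}, to find a product $W$ of two positive factorizations with $\Pi(W)=1$ and the right invariants.
We use induction on $x$.
The cases $x=1,2$ are contained in Theorem~\ref{thm:BK}, so let $x\ge3$.

If $5x-6\le y\le6x-5$, then $(x-1,y-5)$ satisfies the hypothesis.
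Multiplying its factorization by $W_3$ adds $(1,5)$ to $(\chi_h,c_1^2)$.

If $1\le y\le5x-7$, then $(x-1,y-1)$ satisfies the hypothesis, and $y-1\le6(x-1)-5$.
So this point is realized by a product of two positive factorizations.
By \eqref{eq:lines} the product has $s=y-2x+7\ge1$.
A chain substitution in one of the two factors adds $(1,1)$ to $(\chi_h,c_1^2)$.

If $y=0$, then $x=3$.
The hyperelliptic relation $F=(e\,h\,a\,z\,b^2\,z\,a\,h\,e)^2$ is a positive factorization of type $(20,0)$ with $\Pi(F)=1$, and we take $W=F^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities $y\ge2x-6$ and $y\ge-4$ say that $s\ge0$ and $n+7s\ge20$, so they hold by Proposition~\ref{prop:num}.
The upper bounds in (a) and (b) follow from Theorem~\ref{thm:restr}.
By the theorems of Taubes and Liu \cite{Tau,Liu}, a minimal symplectic $4$-manifold with $c_1^2<0$ is an irrational ruled surface, and so is not simply connected.
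This proves that the stated conditions are necessary.

Theorem~\ref{thm:fill} gives existence in (b).
For (a), the three exceptional points are realized by Proposition~\ref{prop:W}.
The remaining points with $y<0$ correspond to the well-known types
\[(6,2),\quad(20,0),\quad(18,1),\quad(16,2),\quad(14,3),\quad(30,0),\quad(28,1),\]
which we recover as follows.
The relation $\Delta^2=e^2$ can be written as
\[z\,z_{1,1}z_{2,2}z_{3,3}\,c\,\theta\,c\,\theta=1,\]
which has Matsumoto's type $(6,2)$.
Chain substitutions in this word and in $W_3$ give $(18,1)$, $(30,0)$, $(16,2)$ and $(28,1)$.
The word $F$ above has type $(20,0)$.
Finally, multiply the $(6,2)$ factorization on the right by a conjugate of itself that begins with $e$, and replace the subword $c\,\theta\,e$ by $a^2b^2$.
The result has type $(14,3)$.
\end{proof}

Akhmedov and Monden showed that a minimal genus $2$ Lefschetz fibration need not be a fiber sum, and asked how many such fibrations there are \cite{AM}.

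\begin{cor}\label{cor:ind}
If $x\notin\{1,2,3,5,6,9\}$, then no genus $2$ Lefschetz fibration with $\chi_h=x$ and $c_1^2=6x-4$ is a fiber sum.
In particular, there are simply connected, minimal, fiber sum indecomposable genus $2$ Lefschetz fibrations with arbitrarily many singular fibers.
\end{cor}
\begin{proof}
Such a fibration has $k=2$.
Since $k$ is additive under fiber sum and always at least $1$, two summands would both have $k=1$.
By Theorem~\ref{thm:restr} they would have $\chi_h\in\{0,1,4\}$.
The value of $\chi_h$ for a fiber sum is one more than the sum of the values for the summands, so $x\in\{1,2,3,5,6,9\}$.
The last statement follows from Theorem~\ref{thm:top}.
\end{proof}

\begin{remark}
Nakamura defines the slope of a fibration with $\chi_h>0$ to be $(c_1^2+3)/\chi_h$ \cite{Nak}.
By Theorem~\ref{thm:main}, every rational number in $[2,6)$ is the slope of a simply connected, minimal genus $2$ Lefschetz fibration.
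The slope $6$ occurs only for the types $(6,7)$ and $(12,19)$.
This answers the question at the end of \cite{Nak}.
\end{remark}

\end{document}
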